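\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,enumitem,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\counterwithin{algorithm}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Sha}{\lfloor 3\Delta/2\rfloor}
\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Auction}{\mathsf{Auction}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}

\title{Simple Algorithms for Shannon's Theorem\\ on Bounded Degree Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Dhawan's theorem on sequential and
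distributed $\Sha$-edge-coloring of $n$-vertex multigraphs of bounded maximum
degree $\Delta$. The proof yields deterministic algorithms that take
$O(\Delta^3 n)$ time and $O(\Delta^2\log n)$ \LOCAL rounds, respectively.
Following Ghaffari, Kuhn, Maus and Uitto, we split the multigraph into
$3$-edge-colorable pieces. We show that one auction for extending a bipartite
matching, together with maximal matchings, is enough both to find the pieces
and to color them, in either model of computation.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $G$ denotes a finite multigraph without loops on $n\ge2$ vertices.
Degrees count parallel edges separately, $\Delta(G)$ is the largest degree, and
$[r]\defeq\{1,\dots,r\}$.

\begin{definition}
Distinct edges are \emphd{adjacent} if they have a common endpoint. An
assignment of colors from $[r]$ to the edges of $G$ is a
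\emphd{proper $r$-edge-coloring} if adjacent edges always get different colors.
\end{definition}

\begin{theorem}[Shannon's Theorem \cite{Sha}]
Every multigraph of maximum degree $\Delta$ has a proper $\Sha$-edge-coloring.
\end{theorem}

For bounded $\Delta$, Shannon's argument finds such a coloring in quadratic time.
A classical alternative orients the edges along Euler tours and colors an
associated bipartite multigraph (see \cite{KS}). With the algorithm of Cole, Ost
and Schirra \cite{COS} this takes linear time, but it uses
$3\lceil\Delta/2\rceil$ colors, which is two too many when $\Delta$ is odd.

The problem has also been studied in Linial's \LOCAL model \cite{Lin}. Here the
vertices are processors that know $n$ and $\Delta$ and can tell their incident
edges apart. In each \emphd{round} they exchange arbitrary messages with their
neighbors, and only the number of rounds is counted. A \emphd{deterministic}
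algorithm is given distinct $O(\log n)$-bit identifiers. A \emphd{randomized}
algorithm is given private random bits instead, and may fail with probability
$1/\poly(n)$. Dhawan's main theorem covers both the sequential and the
distributed setting.

\begin{theorem}[{Dhawan \cite[Theorem 1.5]{Dha}}]\label{theo:dhawan}
If $G$ has maximum degree $\Delta=O(1)$, then a proper $\Sha$-edge-coloring of
$G$ can be computed
\begin{enumerate}
\item\label{item:seq} by a randomized sequential algorithm in time $O(n)$, with
probability at least $1-1/\Delta^n$;
\item\label{item:rand} by a randomized \LOCAL algorithm in $O(\log^2n)$ rounds;
\item\label{item:det} by a deterministic \LOCAL algorithm in
$\tilde O(\log^5n)$ rounds.
\end{enumerate}
\end{theorem}

The original proof builds multi-step recoloring chains, analyzes them by entropy
compression, and derandomizes through hypergraph matching. A different line of
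work goes back to Ghaffari, Kuhn, Maus and Uitto \cite{GKMU}, who repeatedly
remove a subgraph that can be colored with three colors. Brandt, Maus,
Narayanan, Schager and Uitto \cite{BMNSU} implemented this plan in
$O(\Delta^2\log n)$ rounds by means of a distributed version of Hall's theorem,
a method since extended in \cite{BBN,BB}. The papers \cite{GKMU,BMNSU} are the
closest to ours. Table~\ref{table:results} compares the bounds.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Reference & Sequential time & \LOCAL rounds\\
\hline
\cite{GKMU}$^\dagger$ & -- & $\poly(\Delta,\log n)$\\
\cite{Dha} & $O(\Delta^8n\log n)$ & $\tilde O(\Delta^{84}\log^5n)$\\
\cite{Dha}$^\star$ & $O(\Delta^{18}n)$ & $O(\Delta^{36}\log^2n)$\\
\cite{ABBCSZ}$^\star$ & $O(|E(G)|\log n)$ & --\\
\cite{BMNSU}$^\dagger$ & -- & $O(\Delta^2\log n)$\\
Theorem~\ref{theo:main} & $O(\Delta^3n)$ & $O(\Delta^2\log n)$\\
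\hline
\end{tabular}
\caption{Algorithms for Shannon's bound ($\star$: randomized; $\dagger$: stated
for simple graphs).}
\label{table:results}
\end{table}

We prove Theorem~\ref{theo:dhawan} in the following stronger form.

\begin{theorem}[Deterministic algorithms for Shannon's theorem]\label{theo:main}
If $G$ has maximum degree at most $\Delta$, then a proper $\Sha$-edge-coloring
of $G$ can be computed
\begin{enumerate}
\item by a deterministic sequential algorithm in time $O(\Delta^3n)$;
\item by a deterministic \LOCAL algorithm in $O(\Delta^2\log n)$ rounds.
\end{enumerate}
\end{theorem}

Parts \eqref{item:seq} and \eqref{item:det} of Theorem~\ref{theo:dhawan} follow
at once, as does the deterministic $O(n\log n)$ bound of
\cite[Theorem 1.4]{Dha}. For part \eqref{item:rand}, let each vertex use
$\lceil(c+2)\log_2n\rceil$ random bits as its identifier. The identifiers are
then distinct with probability at least $1-n^{-c}$. We do not treat the
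companion result on Vizing's bound proved in the appendix of \cite{Dha}.

Our contribution is the proof: the round complexity equals that of
\cite{BMNSU}. The only result we use without proof is a standard maximal
matching algorithm, recalled in \S\ref{sec:prelim}. We develop our matching
subroutine in \S\ref{sec:auction} and deduce Theorem~\ref{theo:main} in
\S\ref{sec:proof}.

\subsection{Proof Overview}

\begin{definition}[$(3)$-graphs \cite{GKMU}]
A \emphd{$(3)$-graph} is a multigraph of maximum degree at most $3$ whose
vertices of degree $3$ form an independent set.
\end{definition}

The plan of \cite{GKMU} is to remove a $(3)$-graph so that the maximum degree
drops by two, spend three colors on it, and repeat. The removal needs matchings
that cover one side of a bipartite multigraph, where that side has strictly
larger degrees than the other. We keep this step.

\paragraph{Coloring by swaps.}
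In \cite{BMNSU}, coloring a $(3)$-graph takes a separate algorithm. It clusters
the graph around a ruling set, distinguishes two kinds of clusters, computes a
sinkless orientation of the cluster graph, colors the edges between clusters,
and extends the coloring into each kind of cluster. We avoid all of these steps
by asking a little more of the matching subroutine: its output must also cover
every vertex covered by a given matching. Each color can then be introduced by
one call to the subroutine and one swap at each vertex of degree $3$
(Lemma~\ref{lemma:color}).

\paragraph{One auction for both models.}
The subroutine is an auction in which rejected vertices bid again at higher and
higher levels. One inequality shows that the number of bidders reaching a given
level decays geometrically. This gives linear time, and it also shows that a
vertex always wins in the auction restricted to a ball of logarithmic radius
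around it. In the \LOCAL model we run all these auctions at once, and each
vertex takes its earliest winning bid. This replaces the repeated extraction and
lifting of Hall subgraphs in \cite{BMNSU}.

The idea of solving the problem in overlapping balls and merging the solutions
is from \cite{BMNSU}. The auction is the deferred acceptance algorithm of Gale
and Shapley \cite{GS} with ascending levels, as in \cite{CK,Kav}, and a similar
linear-time analysis through expansion appears in \cite{KA}. Our merging rule
adapts Conway's argument that stable matchings form a lattice (see \cite{Knu}).

\paragraph{Optimality.}
For fixed $\Delta\ge3$, both bounds in Theorem~\ref{theo:main} have the best
possible dependence on $n$. Writing the output can take $\Omega(n)$ time.
Moreover, $\Sha\le2\Delta-2$, and deterministic $(2\Delta-2)$-edge-coloring
requires $\Omega(\log n)$ rounds \cite{CHLPU}.

\section{Notation and Preliminaries on Matchings}\label{sec:prelim}

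We identify a set of edges with the spanning subgraph it forms, and write $G-H$
for $G$ with the edges of $H$ deleted. The set of neighbors of a vertex set $S$
is $N(S)$. A matching $M$ \emphd{covers} the endpoints of its edges, and $V(M)$
is the set of covered vertices. In the \LOCAL model, a set of vertices or edges
is given when each vertex knows whether it, or which of its edges, belongs to
the set.

\begin{fact}[Panconesi--Rizzi \cite{PR}]\label{fact:maximal}
In an $n$-vertex multigraph of maximum degree at most $\Delta$, a maximal
matching can be found deterministically in $O(\Delta+\log^*n)$ \LOCAL rounds.
\end{fact}

The result in \cite{PR} is for simple graphs, and we apply it after keeping one
edge from each parallel class. Sequentially, a greedy pass through the edges
finds a maximal matching in time $O(\Delta n)$.

\section{The Auction Algorithm}\label{sec:auction}

This section is devoted to the following subroutine.

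\begin{theorem}[Extending a matching]\label{theo:extend}
Let $d\ge1$, and let $K$ be an $n$-vertex bipartite multigraph with given parts
$A$ and $B$, where all degrees in $A$ equal $d+1$ and all degrees in $B$ are at
most $d$. Given a matching $M_0$ of $K$, a matching that covers $A\cup V(M_0)$
can be found deterministically in time $O(d^2n)$, and also in $O(d\log n)$
\LOCAL rounds.
\end{theorem}

Set $\rho\defeq1+1/d$ and $L\defeq d\lceil\log_2n\rceil+1$. Since $\rho^d\ge2$,
we have $\rho^L>n$. Counting the edges that meet a set $S\subseteq A$ gives
$(d+1)|S|\le d|N(S)|$, that is,
\begin{equation}\label{eq:expand}
|N(S)|\ge\rho|S|.
\end{equation}

\subsection{Algorithm Overview}

Fix a linear order on the edges of $K$ in which \emph{the edges of $M_0$ come
first}. Subject to this, we use the input order in the sequential setting. In
the \LOCAL model we order edges by the identifier of their endpoint in $A$, and
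then by that endpoint's own numbering of its edges.

\begin{definition}[Bids]
A \emphd{bid} is a pair $(e,k)$ with $e\in E(K)$ and $k\in[L]$. If $e$ joins
$a\in A$ to $b\in B$, we call it a bid \emphd{of $a$ at $b$} of
\emphd{level} $k$.
\begin{itemize}
\item The \emphd{list} of $a$ consists of all its bids, sorted by increasing
level and, within a level, by the edge order.
\item Of two different bids at the same vertex $b$, the one of higher level
\emphd{beats} the other. If their levels agree, the one with the earlier edge
beats the other.
\end{itemize}
\end{definition}

In Algorithm~\ref{alg:auction}, only the vertices of a set $X\subseteq B$ are
open for bidding. Each $a\in A$ works through its list, skipping bids outside
$X$ and pausing for as long as its latest bid is held.

\begin{algorithm}[ht]\small
\caption{$\Auction(X)$}\label{alg:auction}
\begin{flushleft}
\textbf{Input}: A set $X\subseteq B$.\\
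\textbf{Output}: A set of bids, called the \emphd{winning} bids.
\end{flushleft}
\begin{algorithmic}[1]
\While{some $a\in A$ has no bid being held and has an unused bid at a vertex of $X$}
  \State $a$ makes the first such bid on its list, say at $b$.
  \State $b$ holds the bid that beats all others it has received so far, and
  rejects the rest.
\EndWhile
\State \Return the bids being held
\end{algorithmic}
\end{algorithm}

No bid is made twice, so the auction ends. The rules give the following two
properties.
\begin{enumerate}[label=(\texttt{Bid}\arabic*),leftmargin=*]
\item\label{bid:A} Each $a\in A$ has at most one winning bid, which is the last
bid it made. If it has none, then it made all of its bids at vertices of $X$.
\item\label{bid:B} If any bid was made at $b$, then exactly one bid at $b$ wins,
and it beats all other bids made at $b$.
\end{enumerate}

\subsection{Analysis of the Auction}

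Consider one run of $\Auction(X)$. Let $\lambda(a)$ be the level of the winning
bid of $a$, with $\lambda(a)\defeq L+1$ if there is none.

\begin{lemma}\label{lemma:growth}
Let $k\in[L]$, and let $S\subseteq A$ satisfy $N(S)\subseteq X$ and
$\lambda(a)>k$ for all $a\in S$. Then at least $\rho|S|$ vertices
$a'\in N(N(S))$ have $\lambda(a')\ge k$.
\end{lemma}

\begin{proof}
By \ref{bid:A}, each vertex of $S$ made all of its bids of level $k$. By
\ref{bid:B}, each vertex of $N(S)$ therefore holds a winning bid of level at
least $k$. These bids belong to distinct vertices of $N(N(S))$, so
\eqref{eq:expand} gives the claim.
\end{proof}

\begin{corollary}\label{corl:win}
If $X$ contains all vertices of $B$ within distance $2L$ of $a\in A$, then $a$
has a winning bid.
\end{corollary}

\begin{proof}
Suppose not. Let $S_i$ be the set of all $a'\in A$ within distance $2i$ of $a$
that have $\lambda(a')>L-i$. Then $S_0=\{a\}$. For $0\le i<L$,
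Lemma~\ref{lemma:growth} with $k=L-i$ gives $|S_{i+1}|\ge\rho|S_i|$. Hence
$|S_L|\ge\rho^L>n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:extend}, sequential bound]
Run $\Auction(B)$ and output the edges of the winning bids. They form a matching
by \ref{bid:A} and \ref{bid:B}, and it covers $A$ by Corollary~\ref{corl:win}.
For each $e\in M_0$, the bid $(e,1)$ is first on its list and so is made. By
\ref{bid:B}, the endpoint of $e$ in $B$ is covered too.

Let $n_k$ be the number of vertices $a\in A$ with $\lambda(a)\ge k$.
Lemma~\ref{lemma:growth} gives $n_{k+1}\le n_k/\rho$, so the number of bids made
is at most
\[
(d+1)\sum_{a\in A}\lambda(a)=(d+1)\sum_{k=1}^Ln_k
\le(d+1)\,n\sum_{i\ge0}\rho^{-i}=(d+1)^2n.
\]
Each bid takes constant time if the waiting bidders are kept on a stack. The
lists need not be written out, as each bidder only has to remember its current
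level and edge.
\end{proof}

\subsection{Merging Local Auctions}

For each $v\in A$, let $X_v$ be the set of vertices of $B$ within distance $2L$
of $v$. In $O(L)$ rounds, every $v\in A$ collects the edges that meet $X_v$,
simulates $\Auction(X_v)$, and reports the outcome to the bidders. Each $a\in A$
then \emphd{selects} the earliest bid on its list that won in at least one of
these auctions. By Corollary~\ref{corl:win}, such a bid exists.

\begin{lemma}\label{lemma:merge}
If a bid $q$ of $a\in A$ beats some selected bid, then the bid selected by $a$
comes strictly before $q$ on the list of $a$.
\end{lemma}

\begin{proof}
Let $q$ beat the selected bid $p$, and consider an auction in which $p$ won. The
bid $q$ is at the same vertex as $p$, so it was allowed in that auction. By
\ref{bid:B}, it was never made. By \ref{bid:A}, the vertex $a$ won there with a
bid that comes before $q$, and its selected bid is no later than that one.
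\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:extend}, distributed bound]
By Lemma~\ref{lemma:merge}, no selected bid beats another, since it would have
to come strictly before itself. Thus the selected bids are at distinct vertices
of $B$, and their edges form a matching $M$ that covers $A$.

We now combine $M$ with $M_0$. Let $a_1\in A\setminus V(M_0)$. Its component in
$M\cup M_0$ is an alternating path that starts at $a_1$. Since $M$ covers $A$,
this path has the form $a_1,b_1,\dots,a_t,b_t$, where $a_i\in A$ is joined to
$b_i\in B$ by an edge $e_i\in M\setminus M_0$, and $b_i$ is joined to $a_{i+1}$
by an edge $f_i\in M_0$ for $i<t$.

Let $i<t$, and let $(e_i,k)$ be the bid selected by $a_i$. Because the edges of
$M_0$ come first, $(f_i,k)$ beats $(e_i,k)$, and $(f_i,k)$ is the first bid of
level $k$ on the list of $a_{i+1}$. By Lemma~\ref{lemma:merge}, the bid selected
by $a_{i+1}$ has level less than $k$. So the levels strictly decrease along the
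path, and $t\le L$.

In $O(L)$ further rounds we can therefore replace the edges of $M_0$ by those of
$M$ on all these paths, keeping $M_0$ elsewhere. The paths are components of
$M\cup M_0$, so the result is a matching. It covers all vertices on the paths
and all other vertices of $V(M_0)$, and hence all of $A\cup V(M_0)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

By a \emphd{call} we mean either the computation of a maximal matching in a
subgraph of $G$, or an application of Theorem~\ref{theo:extend} to a subgraph of
$G$ with $d\le\Delta$. A call costs $O(\Delta^2n)$ time or $O(\Delta\log n)$
rounds. The work between consecutive calls will take only $O(\Delta n)$ time or
$O(1)$ rounds. It therefore suffices to color $G$ with $O(\Delta)$ calls, and
from here on the two models need not be distinguished.

\subsection{Coloring a (3)-graph}

\begin{lemma}\label{lemma:color}
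A proper $3$-edge-coloring of a $(3)$-graph $H$ can be found with six calls.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices of degree $3$ in $H$, let $B$ be the set of all
other vertices, and let $K$ consist of the edges of $H$ that meet $A$. Then $K$
satisfies the hypotheses of Theorem~\ref{theo:extend} with $d=2$. Start with all
edges uncolored, and carry out the following stage for $\alpha=1,2,3$.
\begin{enumerate}
\item Each $a\in A$ gives the color $\alpha$ to one of its uncolored edges,
$e_a$.
\item Each $b\in B$ that meets an edge of color $\alpha$ chooses one such edge.
The chosen edges form a matching $M_0$. Use Theorem~\ref{theo:extend} to find a
matching $M$ of $K$ that covers $A\cup V(M_0)$.
\item Each $a\in A$ swaps the colors of $e_a$ and of its edge in $M$. Here
``uncolored'' is swapped like a color, and nothing happens if the two edges
coincide.
\end{enumerate}
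Every edge of $K$ has exactly one endpoint in $A$, so different vertices of $A$
act on different edges. By induction, after stage $\alpha$ each $a\in A$ has one
edge of each color $1,\dots,\alpha$ and its other edges are uncolored. Moreover,
the edges of color $\alpha$ are then exactly those of $M$.

We check that the stage keeps the coloring proper at each $b\in B$. If $M$
covers $b$, then $b$ has exactly one edge of color $\alpha$ and at most one
other edge, so there is no conflict. If $M$ does not cover $b$, then
$b\notin V(M_0)$. In this case $b$ meets no edge $e_a$ and no edge of $M$, so
nothing has changed at $b$. After three stages, $K$ is thus fully and properly
colored.

An edge of $H-K$ has both endpoints in $B$, so it is adjacent to at most two
edges of $H$. For $\alpha=1,2,3$ in turn, give the color $\alpha$ to a maximal
matching among the uncolored edges that are adjacent to no edge of color
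$\alpha$. An edge left uncolored would be adjacent to edges of all three colors,
so none is left.
\end{proof}

\subsection{Extracting a (3)-graph}

The next construction is due to Ghaffari, Kuhn, Maus and Uitto \cite{GKMU}. We
give the proof, which is unaffected by parallel edges.

\begin{lemma}\label{lemma:extract}
If $\Delta\ge3$ and $\Delta(G)\le\Delta$, then a $(3)$-graph $H\subseteq G$ with
$\Delta(G-H)\le\Delta-2$ can be found with five calls.
\end{lemma}

\begin{proof}
Let $R_1$ be a maximal matching in the subgraph induced by the vertices of
degree $\Delta$. In $G-R_1$, the vertices of degree $\Delta$ form an independent
set $A$, and all other vertices have degree at most $\Delta-1$. Apply
Theorem~\ref{theo:extend} to the edges of $G-R_1$ that meet $A$, with
$d=\Delta-1$ and $M_0=\varnothing$. This gives a matching $M_1$ that covers $A$,
so $G'\defeq G-R_1-M_1$ has maximum degree at most $\Delta-1$. Repeat these two
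calls on $G'$, with $\Delta-1$ in place of $\Delta$, to obtain $R_2$ and $M_2$.
Then
\[
H'\defeq R_1\cup M_1\cup R_2\cup M_2
\qquad\text{satisfies}\qquad\Delta(G-H')\le\Delta-2.
\]
A vertex covered by $R_2$ has degree $\Delta-1$ in $G'$, so it is not covered by
both $R_1$ and $M_1$. Hence $\Delta(H')\le3$.

Finally, let $R_3$ be a maximal matching in the subgraph of $H'$ induced by its
vertices of degree $3$. By maximality, $H\defeq H'-R_3$ is a $(3)$-graph. A
vertex covered by $R_3$ still has two edges in $H$, and any other vertex has the
same degree in $G-H$ as in $G-H'$. Therefore $\Delta(G-H)\le\Delta-2$.
\end{proof}

\subsection{Sequential and Distributed Algorithms}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $\Delta=1$, give all edges the same color. If $\Delta=2$, then $G$ is a
$(3)$-graph and Lemma~\ref{lemma:color} applies. If $\Delta\ge3$, find $H$ by
Lemma~\ref{lemma:extract} and color it with three colors by
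Lemma~\ref{lemma:color}. Then color $G-H$ recursively, using new colors and the
degree bound $\Delta-2$. The number of colors is at most
\[
3+\lfloor3(\Delta-2)/2\rfloor=\Sha.
\]
In total there are $O(\Delta)$ calls, which take $O(\Delta^3n)$ time or
$O(\Delta^2\log n)$ rounds.
\end{proof}

\end{document}
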